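# Sharp existence of curves with $A_k$-singularities on general K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(S,H)$ be a general primitively polarized K3 surface of genus $p\ge3$. We show that $|nH|$ contains a regular irreducible curve with exactly $\delta$ nodes and $\kappa$ cusps if and only if $\delta+2\kappa\le\dim|nH|$. More generally, the necessary condition $\sum k_i\le \dim|nH|$ for singularities $A_{k_1},\dots,A_{k_r}$ is sufficient whenever every $k_i\le\frac n2\lfloor\frac{p-1}2\rfloor$.

## 1. Introduction

We work over $\mathbb C$. Fix $p\ge3$ and $n\ge1$, and put
$$N=\dim|nH|=n^2(p-1)+1,\qquad M=2n\left\lfloor\tfrac{p-1}2\right\rfloor .$$
For a list $\mathbf k=(k_1,\dots,k_r)$ of positive integers, write $|\mathbf k|=\sum k_i$.

A reduced curve $C$ is *regular* if $H^0(\mathcal O_C(C))\to H^0(T^1_C)$ is surjective. We say that $\mathbf k$ is *realized* if, for general $(S,H)$, the system $|nH|$ contains a regular irreducible curve whose singularities are exactly $A_{k_1},\dots,A_{k_r}$. The equisingular locus is then smooth of dimension $N-|\mathbf k|$ at that curve, and the singularities can be smoothed independently. So $|\mathbf k|\le N$ is necessary, and sublists of realized lists are realized.

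### Previous results

Chen [Ch] realized any number $\delta\le N$ of nodes. Galati and Knutsen extended this as follows.

**Theorem GK** ([GK, Theorem 1.1]). *Let $M'=M+1$ for odd $p$ and $M'=M+2$ for even $p$, decreased by one if $(p,n)=(3,2)$ or $(4,2)$. Then $\mathbf k$ is realized if $|\mathbf k|\le N$ and $\sum_{k_i\ge2}k_i\le M'$.*

This is optimal for $n=1$. For $n\geq 2$, the singularities other than nodes may use only about $N/n$ of the $N$ parameters. Galati [Ga] added a triple point under a similar bound.

Keilen–Tyomkin [KT] and Shustin [Sh2] give conditions that are quadratic in $n$ and apply to arbitrary singularities. Their methods impose at least $\lfloor(3k+4)/2\rfloor$ independent linear conditions for each $A_k$, so they cannot give more than $N/5$ cusps. The expected bound of $N/2$ cusps is also discussed in the preprint [Ni], which we do not use.

### New results

**Main Theorem.** *Let $p\ge3$ and $n\ge2$.*

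**(A)** *Suppose that every $k_i\le\max(2,M/4)$. Then $\mathbf k$ is realized if and only if $|\mathbf k|\le N$.*

**(B)** *Let $M\ge8$. Suppose that the entries $k_i>M/4$ can be divided into at most $n-1$ groups, each of sum at most $M$. Then $\mathbf k$ is realized if $|\mathbf k|<N$. It is also realized if $|\mathbf k|=N$ and some entry satisfies $2\le k_i\le M/4$.*

Together with Theorem GK for $n=1$, part (A) gives:

**Corollary.** *For all $p\ge3$ and $n\ge1$, the list of $\delta$ nodes and $\kappa$ ordinary cusps is realized if and only if $\delta+2\kappa\le n^2(p-1)+1$.*

For any fixed finite set of types $A_k$, part (A) decides which lists are realized for all but finitely many $(p,n)$. Part (B) allows, for example, $n-1$ points of type $A_M$, where Theorem GK allows one. We do not settle the problem for arbitrarily large $k_i$. We use Theorem GK for lists with at most one entry $\ge2$.

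### Method

We degenerate $S$ to a non-normal elliptic scroll, on which a curve in $|nH|$ has an equation $\sum_{j=0}^nP_j(x)y^j=0$. The elliptic curve is then degenerated so that each coefficient $P_j$ produces its own group of singularities. This adapts the patchworking of Viro [Vi] and Shustin [Sh1] to theta functions. The idea of using covers of $\mathbb P^1$ with three branch points as local models comes from [GK].

### Classifying maps

Suppose that $\Phi(x,y)=0$ has an $A_k$-point at which $\Phi_{yy}\ne0$. Nearby curves are locally double covers of an $x$-disc, with a branch divisor of degree $k+1$. After a translation, this divisor has equation
$$x^{k+1}+\psi_{k-1}x^{k-1}+\dots+\psi_0=0.$$
We call $\psi=(\psi_0,\dots,\psi_{k-1})$ the *classifying map*. For several singular points we take the product of these maps.

It is the map to the semiuniversal deformation, so regularity means that $\psi$ is a submersion on the linear system. It vanishes exactly when the $A_k$-point persists, and then there is no other singular point nearby. Locally uniform convergence of holomorphic families of equations implies convergence of their classifying maps, together with derivatives.

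## 2. Local models

A *plane graph* is a connected graph embedded in the sphere. By Riemann's existence theorem, it can be written as $f^{-1}([1,\infty])$ for a rational function $f$ branched only over $0,1,\infty$; see [LZ, Chapters 1–2]. In this correspondence:

- a vertex of degree $k$ is a zero of $1-f$ of order $k$;
- a face of degree $k$ contains one zero of $f$, of order $k$;
- each edge contains one double pole.

We also allow a half-edge, whose free end is a simple pole. A loop is *empty* if it bounds a face of degree one.

Let $I=(\mu_1\le\dots\le\mu_r)$ be a list and let $\lambda\ge0$. Put
$$c=|I|-\lambda,\qquad d=2c-\lambda,\qquad h=\sum\lfloor(\mu_i-1)/2\rfloor .$$
Call an integer $e\in(0,d)$ *admissible for $(I,\lambda)$* if there is a plane graph without half-edges such that:

- its vertices other than leaves have degrees $\mu_1+1,\dots,\mu_r+1$;
- it has $\lambda+2$ faces, of degrees $1,\dots,1,e,d-e$.

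We call the last two faces *inner* and *outer*. Such a graph has $c$ edges, and admissibility is symmetric under $e\mapsto d-e$.

**Lemma 1.**

(a) *If $\lambda=0$, then $r,r+2,\dots,2c-r$ are admissible.*

(b) *If $\lambda=0$, $r\ge3$ and $\mu_r\ge2$, then every $e\ne c$ is admissible.*

(c) *If $1\le\lambda\le h$ and $c-\lambda>r$, then every $e$ is admissible.*

(d) *If $1\le\lambda\le2\mu_1-2$ and $c-\lambda\ge\max(6,\lambda+4)$, then the inadmissible values lie among three consecutive integers.*

*Proof.* (a) Put the $r$ vertices on a cycle, and complete their degrees with $l=c-r$ leaves. Placing $i$ leaves inside gives $e=r+2i$.

(b) By symmetry we may assume $e<c$. If $e\le r$, put $e$ vertices, including the one of degree $\mu_r+1$, on a cycle. Attach the others to that vertex as a path outside the cycle, and place all leaves outside. This *short cycle* construction needs only $\mu_r\ge2$.

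If $e>r$ and $e\equiv r\pmod 2$, use (a). Otherwise $e=r-1+2i$ with $i\le\lfloor l/2\rfloor$. Take the short cycle omitting only the vertex of degree $\mu_1+1$. The cycle carries $l-\mu_1$ leaves. The hypotheses give $l\ge2\mu_1-1$, so $l-\mu_1\ge\lfloor l/2\rfloor$ and we can move $i$ leaves inside.

In all these graphs, every non-leaf vertex and at least half of the leaves lie on the outer face.

(c) Write $\lambda=\sum s_i$ with $0\le s_i\le\lfloor(\mu_i-1)/2\rfloor$, and put $\mu_i'=\mu_i-2s_i\ge1$. Since $\sum\mu_i'=c-\lambda>r$, some $\mu'_i\ge2$. Take a graph for $((\mu'_i),0)$ and attach $s_i$ empty loops at the $i$-th vertex.

Using the graphs of (a), with any number of loops placed inside, we get all $e\in[r,d-r]$. Short cycles with all loops outside give $e\le r$. Symmetry gives the rest.

(d) Note that $\mu_1\ge2$. Suppose first that $\lambda\le h$, and choose $s_i,\mu'_i$ as above. If all $\mu_i'=1$, then all $s_i\ge1$ and $\lambda\ge r=c-\lambda$, which is excluded. So (c) applies.

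Now let $\lambda>h$. Then $c-\lambda=|I|-2\lambda\le2r-2$. If $\mu_1\ge3$, we get $r\le h<\lambda\le2r-6$. Hence $r\ge7$ and $h\ge7(\mu_1-1)/3\ge\lambda$, a contradiction.

Thus $\mu_1=2$, $\lambda\le2$ and $h\le1$. All entries equal $2$, except possibly one equal to $3$ or $4$. Subtract $2$ from each of the $\lambda$ largest entries. The resulting numbers are at most $2$, at most one of them equals $1$, and their sum is at least $6$. So at least three of them equal $2$.

For $e<c-\lambda$, apply (b) to the nonzero numbers. The graph has at least three leaves, hence at least two in the outer face. Restore the required degrees by attaching empty loops in the outer face, using a leaf for each entry that was reduced to zero. By symmetry, only values in $[c-\lambda,c]$ can be inadmissible. ∎

**Lemma 2.** *Let $e$ be admissible for $(I,\lambda)$. There is a function $f=x^eR(x)/Q(x)^2$, with $Q$ monic of degree $c$ and $\deg R=\lambda$, such that:*

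1. *$xQR$ has simple roots;*
2. *the multiple zeros of $1-f$ lie in $\mathbb C^*$ and have orders $\mu_1+1,\dots,\mu_r+1$.*

*On the space of pairs $(Q,R)$, the differential of the classifying map of $y^2=1-f$ has one-dimensional kernel, tangent to the rescalings $f(x/\rho)$.*

*Proof.* Take the function of the graph, with the zeros of the inner and outer faces at $0$ and $\infty$. We have
$$\dot f=x^e(\dot RQ-2R\dot Q)/Q^3.$$
A tangent vector lies in the kernel exactly when $\dot RQ-2R\dot Q$ vanishes to order at least $\mu_i$ at the $i$-th multiple zero, for all $i$. This polynomial has degree at most $c+\lambda=\sum\mu_i$, so it is unique up to a scalar. It determines $(\dot Q,\dot R)$, because $Q,R$ are coprime and $\deg\dot Q<c$. Finally, rescaling gives a nonzero vector in the kernel. ∎

**Lemma 3.** *Let $\ell\in\{0,1\}$ and $|I|=c+\ell$. If $\ell=1$, assume $\mu_r\ge2$. There are a monic polynomial $q(U)$ of degree $c$ and a polynomial $R(U)$ of degree $\ell$, coprime to $Uq$, such that the multiple roots of $Uq^2+R$ have orders $\mu_1+1,\dots,\mu_r+1$.*

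*Proof.* Arrange vertices of degrees $\mu_1+1,\dots,\mu_r+1$ along a path, and complete it to a tree with leaves. If $\ell=1$, there are at least three leaves; replace two adjacent leaves at the last vertex by an empty loop. In both cases, replace one remaining leaf edge by a half-edge.

The associated function has degree $2c+1$. Put its simple pole at $0$ and the zero of the outer face at $\infty$. It then has the form $-R/(Uq^2)$. ∎

## 3. Distributing the singularities

From now on $n\ge2$. Put
$$a=\lfloor(p-1)/2\rfloor,\qquad b=p-1-a,\qquad m_j=2a(n-j)+2bj.$$
Then $M=m_0\le m_1\le\dots\le m_n$, and
$$na+m_1+\dots+m_{n-1}+nb=N-1.\tag{1}$$

A *plan* for $\mathbf k$ consists of a partition of $\mathbf k$ into lists $I_0,\dots,I_n$ and non-negative integers $\beta,\alpha_2,\dots,\alpha_n,\ell_0,\ell_n$ with $\ell_0+\ell_n\le1$, subject to the conditions below. Set $\alpha_1=0$ and
$$c_0=na-\beta,\qquad c_n=nb-\alpha_n,\qquad c_j=m_j-\alpha_j\quad(0<j<n),$$
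$$\lambda_1=\alpha_2+\beta,\qquad\lambda_j=\alpha_{j+1}\quad(1<j<n),\qquad d_j=2c_j-\lambda_j.$$
The conditions are:

- For $0<j<n$: $c_j>0$ and $|I_j|=c_j+\lambda_j$.
- For $1<j<n$: $c_{j-1}>2\alpha_j$.
- For $i=0,n$: $c_i>\ell_i$ and $|I_i|=c_i+\ell_i$. If $\ell_i=1$, then $I_i$ has an entry $\ge2$.

In the construction, $\alpha_j$ zeros of $P_j$ will serve as parameters for the group $I_{j-1}$, and $\beta$ zeros of $P_0$ for $I_1$.

Given real numbers $t_1,\dots,t_n$, put $t_0=0$, $t_{-1}=-t_1$ and $t_{n+1}=2t_n-t_{n-1}$. Define divisors $D_j$ of degree $m_j$ on $\mathbb R/\mathbb Z$:
$$\begin{aligned}
D_0&=2c_0[t_0]+\beta([t_{-1}]+[t_1]),\\
D_j&=c_j[t_j]+\alpha_j[t_{j-1}]\qquad(0<j<n),\\
D_n&=2c_n[t_n]+\alpha_n([t_{n-1}]+[t_{n+1}]).
\end{aligned}$$
For $0<j<n$ we have
$$D_{j-1}-2D_j+D_{j+1}=\Delta_j-d_j[t_j],\qquad\Delta_j=\Delta_j^-+\Delta_j^+,$$
where the following divisors are effective and nonzero:
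$$\Delta_1^-=2c_0[t_0]+\beta[t_{-1}],\qquad
\Delta_j^-=(c_{j-1}-2\alpha_j)[t_{j-1}]+\alpha_{j-1}[t_{j-2}]\quad(j>1),$$
$$\Delta_{n-1}^+=2c_n[t_n]+\alpha_n[t_{n+1}],\qquad
\Delta_j^+=c_{j+1}[t_{j+1}]\quad(j<n-1).$$

Write $\{\cdot\}$ for the fractional part. Sums over divisors are taken with multiplicity. We call $(t_1,\dots,t_n)$ a *timing* if:

- **(T1)** $t_{-1},\dots,t_{n+1}$ are distinct modulo $1$, and $t_n$ is irrational.
- **(T2)** The points of $D_j$ have sum $2jb\,t_n$ modulo $1$, for every $j$.
- **(T3)** For $0<j<n$, the number $e_j=\sum_{t\in\Delta_j}\{t_j-t\}$ is an integer admissible for $(I_j,\lambda_j)$.

**Proposition 4.** *A list that has a plan with a timing is realized.*

This is proved in Sections 4–6. We first deduce the Main Theorem from it.

**Lemma 5.** *A plan has a timing if the following hold.*

(i) *For $1\le j\le n-2$, any $c_{j+1}$ consecutive integers in $(0,d_j)$ include one admissible for $(I_j,\lambda_j)$.*

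(ii) *Of any two integers in $(0,d_{n-1})$ differing by $c_n$, one is admissible for $(I_{n-1},\lambda_{n-1})$.*

*Condition (i) holds automatically for those $j$ with $\lambda_j=0$.*

*Proof.* Take $t_1=\theta$ irrational. We choose all $t_j$ in $\mathbb Q+\mathbb Q\theta$, with strictly increasing $\theta$-coefficients. This will give (T1).

Suppose that $t_1,\dots,t_j$ are chosen, with $j\le n-2$. The number $\sigma=\sum_{t\in\Delta_j^-}\{t_j-t\}$ has positive $\theta$-coefficient, and $0<\sigma<d_j-c_{j+1}$. By (i), there is an admissible $e_j\in(\sigma,\sigma+c_{j+1})$. Put
$$t_{j+1}=t_j-(e_j-\sigma)/c_{j+1}.$$
This gives (T3) for $j$, and increases the $\theta$-coefficient.

Since $e_1,\dots,e_{n-2}$ are integers, the sum of $D_j$ is $jm_1\theta$ modulo $1$ for all $j\le n-1$. Take
$$t_n=\frac{m_1\theta}{2b}\qquad\text{or}\qquad t_n=\frac{m_1\theta}{2b}+\frac12.$$
Either choice gives (T2), so $e_{n-1}$ is an integer. In particular its $\theta$-coefficient vanishes, which forces the coefficients of $t_{n-1},t_n,t_{n+1}$ to increase strictly. The two choices give values of $e_{n-1}$ in $(0,d_{n-1})$ differing by $c_n$. By (ii), one of them is admissible.

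Finally, if $j\le n-2$ and $\lambda_j=0$, then $c_{j+1}=m_{j+1}\ge\max(c_j,2)$. Any $c_{j+1}$ consecutive integers in $(0,2c_j)$ therefore include $c_j$ and one of $c_j\pm1$. Lemma 1(a) applies. ∎

### Proof of (B)

Add nodes so that $|\mathbf k|=N-1+\ell$, where $\ell=1$ only if originally $|\mathbf k|=N$. If at most one entry is $\ge2$, Theorem GK applies, since $M\le M'$. So assume that there are at least two such entries.

Let $K=\lfloor M/4\rfloor\ge2$, and call entries greater than $K$ *large*. Set $\ell_0=0$ and $\ell_n=\ell$. Make the following initial placements.

- If $\ell=1$, put an entry from $[2,K]$ in $I_n$.
- Put the groups of large entries in distinct lists among $I_1,\dots,I_{n-1}$, one of them in $I_{n-1}$.
- If there are no large entries, put the largest remaining entry in $I_{n-1}$.

Thus $I_{n-1}$ has an entry $\ge2$. Arrange the unplaced entries in a queue, in increasing order.

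Fill $I_n,I_{n-1},\dots,I_2$ and then $I_0$ from the queue, moving on when the next entry would make the sum exceed the capacity. The capacities are
$$nb+\ell\ \text{ for }I_n,\qquad m_j+\alpha_{j+1}\ \text{ for }I_j,\qquad na\ \text{ for }I_0.$$
Here $\alpha_j$ is defined as the unused capacity of $I_j$, and $\beta$ as that of $I_0$. Put the rest of the queue in $I_1$. By (1), $|I_1|=m_1+\alpha_2+\beta$.

If nothing is left for $I_1$, then $|I_1|\le M$ forces $\alpha_2=\beta=0$, so the queue lasted until $I_0$ was full. In all cases, therefore, a positive unused capacity is smaller than the next entry of the queue. Hence
$$\alpha_j,\beta\le K-1,\qquad\alpha_{j+1}<\min I_j,\qquad\beta<\min I_1.$$
It follows that $c_0,c_n\ge K+1$, that $c_1\ge4K$, and that $c_j\ge3K+1$ for $0<j<n$. So we have a plan. Moreover,
$$\lambda_j\le2\min I_j-2,\qquad c_j-\lambda_j\ge2K+2\ge\max(6,\lambda_j+4).$$

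Lemma 1(d) now gives condition (i) of Lemma 5 when $\lambda_j>0$. It gives (ii) when $\lambda_{n-1}>0$, since $c_n\ge3$. If $\lambda_{n-1}=0$ and $I_{n-1}$ has at least three entries, Lemma 1(b) gives (ii).

It remains to treat the case where $\lambda_{n-1}=0$ and $I_{n-1}$ has at most two entries. Since $|I_n|\ge2K$, the list $I_n$ contains an entry $k\le K$ from the queue. Move it to $I_{n-1}$. We obtain a plan with $\alpha_n=\lambda_{n-1}=k$ and $c_n\ge K$, and with all other $c_j,\lambda_j$ unchanged. For the new $I_{n-1}$,
$$h\ge(c_{n-1}-4)/2>K-1,\qquad c_{n-1}-k\ge2K+1>3.$$
Lemma 1(c) gives (ii). Lemma 5 and Proposition 4 complete the proof. ∎

### Proof of (A)

Add nodes so that $|\mathbf k|=N$. By Theorem GK, we may assume that at least two entries are $\ge2$. If $M\ge8$, apply (B).

Otherwise all entries are $1$ or $2$, and there are four cases. Take $\beta$ and all $\alpha_j$ to be zero, and use the following table.

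| $(p,n)$ | sums of $I_0,\dots,I_n$ | index $i$ with $\ell_i=1$ |
|---|---|---|
| $(3,2)$ | $2,4,3$ | $2$ |
| $(4,2)$ | $2,6,5$ | $2$ |
| $(3,3)$ | $3,6,6,4$ | $3$ |
| $(4,3)$ | $4,8,10,6$ | $0$ |

Each row has at most one odd sum. So we can distribute the entries with a $2$ in both $I_i$ and $I_{n-1}$.

Lemmas 1(b) and 5 give a timing, unless $(p,n)=(3,2)$ and $I_1=(2,2)$. In that case take $(t_1,t_2)=(\theta,2\theta)$ with $\theta$ irrational. Then (T1) and (T2) hold, and $e_1=4\{\theta\}+4\{-\theta\}=4$ is admissible by Lemma 1(a). ∎

## 4. A degenerate K3 surface

Let $E$ be an elliptic curve, and let $u_0,u_n:E\to\mathbb P^1$ be double covers with different involutions. Put $L_0=u_0^*\mathcal O(a)$ and $L_n=u_n^*\mathcal O(b)$. Embed the two targets as rational normal curves $\Gamma_0,\Gamma_n$ of degrees $a,b$ in complementary subspaces of $\mathbb P^p$.

Let $X$ be the union of the lines joining $u_0(x)$ to $u_n(x)$, for $x\in E$. It has degree $2p-2$, and is the image of a finite map
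$$\pi:V=\mathbb P(L_0\oplus L_n)\to X.$$
For $p=3$ it is the classical quartic scroll with two double lines. Reducible analogues appear in [ES].

The map $u_n$ embeds every fibre of $u_0$. Hence $H^0(\mathcal O(b))$ generates $u_{0*}L_n$. With $L=L_nL_0^{-1}$, this gives
$$X\setminus\Gamma_n=\operatorname{Spec}_{\Gamma_0}\Big(\mathcal O\oplus\bigoplus_{j\ge1}u_{0*}L^j\Big),\tag{2}$$
and symmetrically for $X\setminus\Gamma_0$.

Thus $X$ is obtained from $V$ by folding two disjoint sections $E_0,E_n$ onto $\Gamma_0,\Gamma_n$. It has normal crossings along $\Gamma_i$, except at four pinch points $z^2=uy^2$. At a pinch point, $u=\xi^2$ and $z=\xi y$, where $\xi$ is a coordinate on $E$ and $y$ is a fibre coordinate.

Since $\omega_V=\mathcal O(-E_0-E_n)$, there is an exact sequence
$$0\to\pi_*\omega_V\to\mathcal O_X\to\mathcal O_{\Gamma_0}\oplus\mathcal O_{\Gamma_n}\to0.$$
It gives $h^1(\mathcal O_X)=0$ and $h^2(\mathcal O_X)=1$. By Kodaira vanishing on $V$, it also gives $H^i(\mathcal O_X(k))=0$ for $i,k>0$. As $\pi^*\omega_X$ is trivial and $h^0(\omega_X)=1$, we have $\omega_X\cong\mathcal O_X$.

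Sections of $\mathcal O_X(n)$ are expressions
$$F=\sum_{j=0}^nP_jy^j,\qquad P_j\in H^0(E,L_0^{n-j}L_n^j),\tag{3}$$
in which $P_0$ and $P_n$ are pulled back from $\Gamma_0$ and $\Gamma_n$.

**Lemma 6.** *The sheaves $\mathcal T_i=T^1_X|_{\Gamma_i}$ are line bundles of degree at least $2$. The Hilbert scheme is smooth at $X$, and its tangent space surjects onto $H^0(\mathcal T_0)\oplus H^0(\mathcal T_n)$. Its general nearby point is a primitively polarized K3 surface of genus $p$.*

*Proof.* By (2), $X\setminus\Gamma_n$ is a hypersurface in a rank two vector bundle over $\Gamma_0$. It is cut out by the line bundle
$$\ker(\operatorname{Sym}^2u_{0*}L\to u_{0*}L^2),$$
which has degree $3(\deg L-2)-(2\deg L-2)=\deg L-4$. Its dual is $\mathcal T_0$. So the degrees of the $\mathcal T_i$ are $4\mp2(b-a)\ge2$. The surjection $T^1_X\to\mathcal T_0\oplus\mathcal T_n$ has kernel of finite length. It is therefore surjective on sections, and $H^1(T^1_X)=0$.

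Let $\mathcal N$ be the normal bundle of $X$, and consider
$$0\to\mathcal D\to\mathcal O_X(1)^{p+1}\to\mathcal N\to T^1_X\to0.$$
Here $\mathcal D$ is the Atiyah extension of $T_X$ by $\mathcal O_X$ associated with $\mathcal O_X(1)$. We claim that $H^2(\mathcal D)^*=\operatorname{Hom}(\mathcal D,\mathcal O_X)$ vanishes.

At a normal crossing point $yy'=0$, the sheaf $T_X$ is generated by $\partial_u,y\partial_y,y'\partial_{y'}$. A homomorphism $T_X\to\mathcal O_X$ sends $y\partial_y$ to an element killed by $y'$, hence to a multiple of $y$. So it defines holomorphic $1$-forms on both branches, with the same restriction to the double curve.

A homomorphism $\mathcal D\to\mathcal O_X$ restricts to a constant on $\mathcal O_X$. If this constant is nonzero, we get a holomorphic connection on $\pi^*\mathcal O(1)$ outside finitely many points of $V$. This is impossible, since the bundle has degree one on a general ruling. If the constant is zero, we get a holomorphic $1$-form on $V$ whose restriction to $E_0$ is invariant under the involution. Such a form comes from $E$ and is anti-invariant, so it vanishes. This proves the claim.

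It follows that $H^1(\ker(\mathcal N\to T^1_X))=0$. Hence $H^1(\mathcal N)=0$, and $H^0(\mathcal N)\to H^0(T^1_X)$ is onto. Since $X$ is a local complete intersection, the Hilbert scheme is smooth at $X$.

Take a deformation $\mathcal X$ over a disc, with parameter $\tau$, whose induced sections $g_i$ of $\mathcal T_i$ have simple zeros, none at a pinch point. Along $X$, the total space is smooth outside these zeros. Near a zero its equation is $yy'=\tau(g_i(u)+O(y,y',\tau))$, and the $u$-derivative is nonzero for $\tau\ne0$. So the nearby fibres are smooth. They have trivial canonical bundle and $h^1(\mathcal O)=0$, and hence are K3 surfaces.

Suppose that their polarization is divisible by $k$. By the Wang sequence, $c_1(\mathcal O(1))$ vanishes in $H^2(\mathcal X\setminus X,\mathbb Z/k)$. On the smooth locus of $\mathcal X$ it is therefore, modulo $k$, a multiple of the class of the irreducible divisor $X$. That class is zero, because $X$ is principal. But the smooth locus contains a general ruling of $X$, which has degree one. Thus $k=1$. ∎

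## 5. A curve on the degenerate surface

Fix a plan with a timing.

**Proposition 7.** *There are a surface $X$ as above, pinch points $o_0\in\Gamma_0$ and $o_n\in\Gamma_n$, and a section $F$ as in (3), with the following properties.*

1. *Outside $\Gamma_0\cup\Gamma_n$, the singularities of $F=0$ are exactly those listed in $I_1,\dots,I_{n-1}$.*
2. *For $i=0,n$, the section $P_i$ on $\Gamma_i$ vanishes to order $c_i$ at $o_i$. Its other zeros are simple and are not pinch points. Moreover, $P_1$ is nonzero over $o_0$, and $P_{n-1}$ is nonzero over $o_n$.*
3. *The classifying map of the singularities in 1 is a submersion at $F$ on the linear space*
$$\Lambda=\{\operatorname{ord}_{o_0}P_0\ge c_0,\ \operatorname{ord}_{o_n}P_n\ge c_n\}.$$

*Proof.* **Step 1: parameters.** For $0<j<n$, take $f_j=x^{e_j}R_j/Q_j^2$ from Lemma 2. Assign a *phase* $\xi\in\mathbb C^*$ to every point of the divisors $D_j$, counted with multiplicity, as follows.

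- The points $c_j[t_j]$ of $D_j$, for $0<j<n$, receive the roots of $Q_j$.
- The points $\alpha_{j+1}[t_j]$ of $D_{j+1}$ receive the roots of $R_j$. For $j=1$, these roots are divided between $D_2$ and the points $\beta[t_1]$ of $D_0$.
- The points of $D_0$ at $t_{-1}$ receive the inverses of its phases at $t_1$. The points of $D_n$ at $t_{n+1}$ receive the inverses of its phases at $t_{n-1}$.
- The points at $t_0$ and $t_n$ receive phase $1$.

Impose the $n-1$ conditions that the phases of $D_j$ have product $1$, for $0<j<n$. Replacing each $f_j(x)$ by $f_j(x/\rho_j)$ multiplies the $j$-th product by $\rho_j^{c_j}\rho_{j-1}^{\alpha_j}$. The matrix of exponents is triangular and invertible over $\mathbb Q$. So we can satisfy the conditions by rescaling, and they are transverse to the rescalings.

Let $\zeta^0=(Q_j,R_j)_j$ be such a solution. Let $\mathcal Z$ be the germ at $\zeta^0$ of all tuples $(Q_j,R_j)_j$ satisfying the product conditions. It is smooth of dimension $\sum_{0<j<n}|I_j|$. By Lemma 2, the joint classifying map $\psi^0$ of the curves $y^2=1-f_j$ is a local isomorphism on $\mathcal Z$.

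**Step 2: sections.** For small real $\varepsilon>0$, take $E=\mathbb C^*/\varepsilon^{\mathbb Z}$ with the involutions $x\mapsto1/x$ and $x\mapsto\varepsilon^{2t_n}/x$. They differ by (T1). Let $o_0$ and $o_n$ be the images of $1$ and $\varepsilon^{t_n}$.

For $\zeta\in\mathcal Z$, lift each point $[t]$ of $D_j$ with phase $\xi$ to $\xi\varepsilon^t\in E$. By (T2), the product conditions and Abel's theorem, the lift of $D_j$ is the divisor of a section $P_j$ of $L_0^{n-j}L_n^j$. The lifts of $D_0$ and $D_n$ are pulled back from $\Gamma_0$ and $\Gamma_n$. So $F=\sum P_jy^j$ belongs to $\Lambda$, and it has property 2 for small $\varepsilon$.

Let
$$\Theta(x)=\prod_{k\ge0}(1-\varepsilon^kx)\prod_{k\ge1}(1-\varepsilon^k/x),\qquad\Theta(\varepsilon x)=-x^{-1}\Theta(x).$$
In the standard trivializations over $\mathbb C^*$, each $P_j$ is a constant times a fixed monomial times $\prod_{t\in D_j}\Theta(x/\xi\varepsilon^t)$.

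The ratio $W_j=4P_{j-1}P_{j+1}/P_j^2$ is a function on $E$. Comparing divisors and multipliers gives
$$W_j(\varepsilon^{t_j}x)=C_j\,x^{e_j}\,
\frac{\prod_{R_j(\xi)=0}\Theta(x/\xi)}{\prod_{Q_j(\xi)=0}\Theta(x/\xi)^2}
\prod_{t\in\Delta_j}\Theta\big(\varepsilon^{\{t_j-t\}}x/\xi\big).\tag{4}$$
The last product is shorthand for the product over the points of $D_{j-1}-2D_j+D_{j+1}$ not at $t_j$, each with its own phase and its signed multiplicity. The net multiplicity at each $t$ is its multiplicity in $\Delta_j$.

Scale $P_2,\dots,P_n$ successively so that $C_j=R_j(0)/Q_j(0)^2$. Then $F$ depends holomorphically on $\zeta$, and
$$W_j(\varepsilon^{t_j}x)\longrightarrow f_j(x)\qquad(\varepsilon\to0).\tag{5}$$

By (4), away from its zeros and poles, $W_j$ has order of magnitude $\varepsilon^{g_j(t)}$ at $|x|=\varepsilon^t$. Here $g_j$ is the $1$-periodic function given by
$$g_j(t_j+s)=e_js-\sum_{t\in\Delta_j}\max\big(0,\ s+\{t_j-t\}-1\big),\qquad0\le s\le1.$$
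On $[0,1]$ this expression is concave, since $\Delta_j$ is effective. It vanishes at both ends and has initial slope $e_j>0$. Hence
$$g_j\ge0,\quad\text{with equality only at }t_j\text{ modulo }1.\tag{6}$$

**Step 3: the prescribed singularities.** Substitute $\varepsilon^{t_j}x$ for $x$. By (5), we can rescale $y$ so that the terms $j-1,j,j+1$ of $F$ have the same order of magnitude. By (6) and (T1), all other terms are then negligible. After division by a constant and by $y^{j-1}$, the equation converges to
$$\bar P_{j-1}+\bar P_jy+\bar P_{j+1}y^2=0,\qquad4\bar P_{j-1}\bar P_{j+1}/\bar P_j^2=f_j.\tag{7}$$
The convergence is locally uniform on $(\mathbb C^*)^2$ and uniform in $\zeta$.

Up to monomials, $\bar P_j=Q_j$ and $\bar P_{j-1}\bar P_{j+1}=R_j$. These are coprime, so the singular points of (7) in the torus correspond to the multiple zeros of $1-f_j$. At $\zeta^0$ their types are those in $I_j$.

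The classifying maps near these points converge to $\psi^0$. For small $\varepsilon$, they therefore have a nondegenerate zero $\zeta^\varepsilon$, with $\zeta^\varepsilon\to\zeta^0$. The corresponding $F$ has the prescribed singularities and property 3.

**Step 4: no other singularities.** Suppose that, along a sequence $\varepsilon\to0$, the curve has singular points $(x_\varepsilon,y_\varepsilon)$ off $\Gamma_0\cup\Gamma_n$. Write $|x_\varepsilon|=\varepsilon^{t(\varepsilon)}$ with $t(\varepsilon)\in[0,1]$. We pass to subsequences freely, and assume that $t(\varepsilon)$ converges.

By the product formula for $\Theta$, there are constants $\gamma_j=\gamma_j(\varepsilon)$ and nonzero Laurent polynomials $\bar P_j$ such that
$$y_\varepsilon^jP_j(x_\varepsilon x)/\gamma_j\longrightarrow\bar P_j(x)$$
locally uniformly on $\mathbb C^*$. By (T1), all zeros of these polynomials come from a single $t_i$. They are the phases at $t_i$, multiplied by a common constant.

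Hence consecutive $\bar P_j$ have no common zero in $\mathbb C^*$. A multiple zero occurs only for $\bar P_0$ at $t_0$ or for $\bar P_n$ at $t_n$, and then all other $\bar P_j$ are monomials.

We also have
$$|\gamma_{j-1}\gamma_{j+1}/\gamma_j^2|\asymp\varepsilon^{g_j(t(\varepsilon))}.$$
By (6), these ratios are bounded, and all but at most one of them tend to zero. Let $J$ be the set of indices $j$ for which $|\gamma_j|$ is comparable to $\max_i|\gamma_i|$. Then $J$ is an interval with at most three elements. Absorbing constants, the rescaled equation tends to $\sum_{j\in J}\bar P_jy^j=0$, which must be singular at $(1,1)$.

- If $|J|=2$, two consecutive $\bar P_j$ have a common zero, which is impossible.
- If $|J|=1$, there is a multiple zero, so $J=\{0\}$ or $J=\{n\}$. In the first case $\gamma_1/\gamma_0\to0$, hence $\gamma_j/\gamma_1\to0$ for $j\ge2$. The rescaled $yF_y/\gamma_1$ tends to the monomial $\bar P_1y$, which does not vanish at $(1,1)$. This is a contradiction. The second case is the same, using $nF-yF_y$.
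- If $J=\{j-1,j,j+1\}$, then $|x_\varepsilon|\asymp\varepsilon^{t_j}$ modulo the period. In the chart of Step 3, the points converge to a singular point of (7). Near that point, the prescribed singularity is the only one.

This proves property 1 for all small $\varepsilon$. ∎

## 6. Smoothing: proof of Proposition 4

Fix $X$ and $F$ from Proposition 7. Let $(\mathcal B,0)$ be the smooth germ of the Hilbert scheme at $X$, with fibres $X_s$. The spaces $H^0(\mathcal O_{X_s}(n))$ form a vector bundle, which we trivialize. Let $\mathcal P$ be the germ of $|\mathcal O_X(n)|$ at $F$. Then $\mathcal B\times\mathcal P$ parametrizes a flat family of curves, and $\dim\mathcal P=N$.

**Coordinates.** Near $o_i$, for $i=0,n$, write the family of surfaces as
$$z^2-uy^2=G_i(u,y,z;s),\qquad G_i|_{s=0}=0.$$
By property 2 of Proposition 7, we can solve the equation of the curve for $y$, obtaining $y=Y_i(u,z)$. The curve becomes the plane curve
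$$z^2=uY_i^2+G_i(u,Y_i,z;s).\tag{8}$$
By Weierstrass preparation, $Y_i(u,0)$ is a unit times a monic polynomial $w_i(u)$ of degree $c_i$. At the base point $w_i=u^{c_i}$, and (8) is an $A_{2c_i}$-singularity. Let $\eta_i\ne0$ be the value of the unit there, at $u=0$.

Let $\psi$ be the classifying map of the singularities in $I_1,\dots,I_{n-1}$. By (1), the components of $\psi$ and the non-leading coefficients of $w_0,w_n$ are $N-1$ functions. Their differentials on $\mathcal P$ are independent: those of the coefficients are independent and cut out $\Lambda$, and $\psi$ is a submersion on $\Lambda$.

At $s=0$, their common zero locus is thus a smooth curve. It contains, and so equals, the orbit
$$\nu\longmapsto\sum\nu^jP_jy^j,\qquad\nu\text{ near }1.$$
Extend $\nu$ to a holomorphic function on $\mathcal B\times\mathcal P$. Then $(s,\psi,w_0,w_n,\nu)$ is a system of coordinates.

At $o_0$ the unit has value $-\lim P_0/(u^{c_0}P_1)$, and at $o_n$ it has value $-\lim P_n/(u^{c_n}P_{n-1})$. Along the orbit these values are $\nu^{-1}\eta_0$ and $\nu\eta_n$.

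**Choice of the surface.** For $i=0,n$, take $q_i^0$ and $R_i$ from Lemma 3, applied to $(I_i,\ell_i)$. Let $r_i$ be the leading coefficient of $R_i$.

By Lemma 6, the map
$$s\longmapsto\big(G_i(u,0,0;s)\bmod u^{\ell_i+1}\big)_{i=0,n}$$
is a submersion. Choose $v\in T_0\mathcal B$ mapping to $(\eta_i^2r_iu^{\ell_i})_i$. Since $\deg\mathcal T_i\ge\ell_i+1$, we may also require the section of $\mathcal T_i$ induced by $v$ to be nonzero at all zeros of $P_i$ other than $o_i$.

For small $\tau>0$, define $\rho_i>0$ by $\rho_i^{4c_i+2-2\ell_i}=\tau$. By the implicit function theorem, there is $s(\tau)=\tau v+o(\tau)$ such that
$$G_i(u,0,0;s(\tau))\equiv\eta_i^2\rho_i^{4c_i+2}R_i(u/\rho_i^2)\pmod{u^{\ell_i+1}}.$$

**The singularities near the pinch points.** On $X_{s(\tau)}$, consider the curves with coordinates
$$\psi=0,\qquad w_i(u)=\rho_i^{2c_i}q_i(u/\rho_i^2),$$
where $q_i$ is monic and near $q_i^0$, and $\nu$ is near $1$. Substitute $u=\rho_i^2U$ and $z=\rho_i^{2c_i+1}Z$ in (8), and divide by $\rho_i^{4c_i+2}$.

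We have
$$Y_i=\rho_i^{2c_i}\big(\nu^{\mp1}\eta_iq_i(U)+o(1)\big),$$
with the upper sign for $i=0$. Since $s(\tau)=O(\tau)$, the terms of $G_i$ outside the prescribed jet are
$$O(\tau\rho_i^{2\ell_i+2})+O(\tau\rho_i^{2c_i}).$$
This is $o(\rho_i^{4c_i+2})$, because $c_i>\ell_i$. So, as $\tau\to0$, the equations converge locally uniformly to
$$Z^2=\eta_i^2\big(\nu^{\mp2}Uq_i(U)^2+R_i(U)\big).\tag{9}$$

At $(q_0,q_n,\nu)=(q_0^0,q_n^0,1)$, these two curves have the singularities listed in $I_0$ and $I_n$. We claim that their joint classifying map is a submersion there.

The variation of the right side of (9) is $2\eta_i^2Uq_i(\dot q_i\mp\dot\nu q_i)$, and $Uq_i\ne0$ at the singular points. For a vector in the kernel, the polynomial $\dot q_i\mp\dot\nu q_i$ therefore has $c_i+\ell_i$ zeros, counted with multiplicity. Recall that $\deg\dot q_i<c_i$. Thus $\dot\nu=0$ forces $\dot q_0=\dot q_n=0$, and $\ell_i=1$ forces $\dot\nu=0$. So the kernel has dimension at most $1-\ell_0-\ell_n$. This is the difference between the dimensions of the source and the target, which proves the claim.

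For small $\tau$ we obtain a curve $C_\tau\subset X_{s(\tau)}$ with all the singularities in $\mathbf k$. Its full classifying map is a submersion on the linear system, because $\psi$ is part of the coordinate system.

**No other singularities.** The curves $C_\tau$ converge to $F=0$, so it suffices to look near the singular points of that curve.

- Off $\Gamma_0\cup\Gamma_n$, we have $\psi=0$.
- Near $o_i$, the curve (8) has $2c_i+1$ branch points over a fixed $u$-disc, counted with multiplicity. All of them are accounted for by (9).
- Near any other zero of $P_i$, we can eliminate $u$. The curve becomes $yy'=\tau h_\tau(y,y')$, where $h_\tau\to h_0$ uniformly and $h_0(0)\ne0$ by the choice of $v$. A singular point would have $y,y'=O(\tau)$, contradicting this equation.

So the singularities of $C_\tau$ are exactly those in $\mathbf k$.

**Conclusion.** Fix a small $\tau$. By the implicit function theorem, for every $s$ near $s(\tau)$ the surface $X_s$ carries a curve with the same singularities and a submersive classifying map. By Lemma 6, these surfaces include a nonempty Euclidean open set of primitively polarized K3 surfaces of genus $p$. The existence of a regular curve with the given singularities is a constructible condition, and the moduli space is irreducible. Hence a general $(S,H)$ carries such a curve $C\in|nH|$.

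It remains to show that $C$ is irreducible. Let $\mathcal J$ be its Jacobian ideal and $\tilde C$ its normalization. Since $\mathcal O_C(C)=\omega_C$ and $C$ is connected, regularity gives $h^1(\mathcal J\omega_C)=h^1(\omega_C)=1$. The conductor contains $\mathcal J$, so $h^1(\omega_{\tilde C})\le1$. Thus $\tilde C$ is connected. This proves Proposition 4, and with it the Main Theorem. ∎
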